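\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{A Short Proof of Order Estimation for Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morvai and Weiss constructed estimators which, for every stationary and ergodic process
on a countable alphabet, converge almost surely to the Markov order, finite or infinite.
We give a short elementary proof of their theorem, for the same estimators and the full
range of parameters. The one estimate needed comes from adding two products of mean one.
It uses no return times, no independence and no splitting of the sample.
\end{abstract}

\section{Introduction}

Suppose that we watch a stationary and ergodic process of unknown law and wish to learn how
much of its past is relevant to its next value. Bailey \cite{Bailey76} showed that no test
can settle, even in the limit, whether the process is a mixing Markov chain. The order of a
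Markov chain can nevertheless be estimated. For finite alphabets this is done by
Csisz\'ar and Shields \cite{CsSh00}, Peres and Shields \cite{PS05} and
D\c{e}bowski \cite{D20}, among others. Morvai and Weiss \cite{MW05} allowed a countably
infinite alphabet, and their estimate tends to infinity if the process is not Markov.

The difficulty is to rule out overestimation, since infinitely many words might produce a
misleading empirical transition probability. The proof in \cite{MW05} conditions on the
first half of the sample to obtain a finite list of words. It then extracts independent
variables at the return times of each word, applies Hoeffding's inequality, and sums over
the possible numbers of returns. Morvai and Weiss later avoided the splitting
\cite{MW07,MW08} by means of a conditional independence lemma for the returns both before
and after a given occurrence. Martingale inequalities take the place of return times in
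Peres and Shields \cite{PS05}, Garivier and Leonardi \cite{GL11} and Oliveira \cite{O13}.
In the last two papers the error bound for a context $w$ carries as a factor the probability
that $w$ appears, and these factors sum to $O(n^2)$. We borrow this way of counting, which
Oliveira traces back to Morvai and Weiss. On an infinite alphabet, however, one must also
sum over the letter $x$ that follows $w$, and conditioning on the appearance of $wx$ biases
the very frequency to be estimated.

We will deal with $w$ and $x$ together, without conditioning on their appearance. Each time
$w$ appears, let one gambler bet at fair odds that $x$ comes next, and let another bet that
it does not. Such products of bets, and the logarithmic inequality used to bound them, are
standard, cf.\ Shafer and Vovk \cite[Chapter 3]{SV01} and the hedged capital of
Waudby-Smith and Ramdas \cite{WR20}. The observation we add is that
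\emph{if $wx$ never appears, the two gamblers together lose nothing}. The game is fair, so
on the event that $wx$ does appear they cannot gain on average. This gives at once an error
bound proportional to the probability that $wx$ appears. The only results we use without
proof are the ergodic theorem, Markov's inequality and the Borel--Cantelli lemma.

\section{The Order Estimator}

Let $\{X_t\}$ be stationary and ergodic, with values in a finite or countably infinite
alphabet, and write $X_s^t=(X_s,\dots,X_t)$. A word $w$ has length $|w|\ge 0$ and probability
$p(w)=P(X_1^{|w|}=w)$, the empty word having probability one. For a letter $x$ and $p(w)>0$
put $p(x|w)=p(wx)/p(w)$. The \emph{order} $K$ of the process is the least $k\ge 0$ such that
$$
p(\cdot|zw)=p(\cdot|w)\quad\text{for all words $z,w$ with $|w|=k$ and $p(zw)>0$.}
$$
If there is no such $k$, the process is not a Markov chain and we put $K=\infty$.

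We recall the estimator of \cite{MW05}. Fix $0<\gamma<1$ and $0<\beta<(1-\gamma)/2$.
Given $X_0^n$ with $n\ge1$, put $m=\lceil n/2\rceil$ and let
$$
T(w)=\{t:\ m+|w|\le t\le n,\ X_{t-|w|}^{t-1}=w\}
$$
be the set of times that follow an occurrence of $w$ in the second half of the sample. Set
$$
N(w)=\#T(w),\qquad N(w,x)=\#\{t\in T(w):X_t=x\},\qquad C(x|w)=\frac{N(w,x)}{N(w)},
$$
with $0/0=0$. Thus $N(w,x)$ counts the occurrences of $wx$ in $X_m^n$. Define
$$
\hat\Delta^n_k=\max\,\bigl|C(x|zw)-C(x|w)\bigr|,
$$
the maximum being over words $w$ of length $k$, nonempty words $z$ and letters $x$ such that
\begin{itemize}
\item[(a)] $zwx$ occurs in $X_0^{m-1}$, and
\item[(b)] $N(zw,x)>n^{1-\gamma}$.
\end{itemize}
An empty maximum is $0$; in particular $\hat\Delta^n_{n-1}=0$. The estimate $\chi_n$ is the
least $k\ge0$ with $\hat\Delta^n_k\le n^{-\beta}$, and $\chi_0=0$.

\bigskip
\noindent
{\bf THEOREM} (Morvai and Weiss \cite{MW05}).
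{\it Almost surely, $\chi_n=K$ for all large $n$ if $K<\infty$, and $\chi_n\to\infty$ if
$K=\infty$.}

\bigskip
\noindent
{\bf Application:}
As noted in \cite{MW05}, for each fixed $M$ this yields a test of the hypothesis $K<M$.
Accepting exactly when $\chi_n<M$ leads almost surely to only finitely many mistakes.

\section{Proof of the Theorem}

\noindent
{\bf Proof:}
Underestimation is excluded by the ergodic theorem, as in \cite{MW05}. Let $k<K$. There are
words $z,w$ with $|w|=k$, $p(zw)>0$ and $p(\cdot|zw)\ne p(\cdot|w)$. Both sides are
probability distributions, so some letter $x$ has $p(x|zw)>p(x|w)$, and then $p(zwx)>0$.
Almost surely every word $u$ occurs $np(u)+o(n)$ times in $X_0^n$, and hence
$np(u)/2+o(n)$ times in each half. Therefore $zwx$ satisfies (a) and (b) for large $n$, and
$$
C(x|zw)-C(x|w)\to p(x|zw)-p(x|w)>0.
$$
So $\hat\Delta^n_k>n^{-\beta}$, and $\chi_n\ne k$, for all large $n$. As $k<K$ was arbitrary,
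$\liminf\chi_n\ge K$ almost surely. This settles the case $K=\infty$.

\medskip
Now let $K<\infty$. Fix $n\ge1$ and put $\lambda=n^{-\beta}/4$. For a word $w$ with
$|w|\ge K$ and $p(w)>0$, and a letter $x$, call $wx$ \emph{bad} if
$$
N(w,x)>n^{1-\gamma}\quad\text{and}\quad |C(x|w)-p(x|w)|>2\lambda .
$$
If $\chi_n>K$, then $|C(x|zw)-C(x|w)|>4\lambda$ for some $zwx$ with $|w|=K$ that
satisfies (b). Almost surely every word in the sample has positive probability, so
$p(x|zw)=p(x|w)$. Since also $N(w,x)\ge N(zw,x)$, one of $wx$ and $zwx$ is bad. It is
therefore enough to bound the probability that a bad word exists.

Fix $w$ and $x$ with $|w|\ge K$ and $p(w)>0$. Write $q=p(x|w)$ and $N=N(w)$, and let $A$ be
the event that $wx$ occurs in $X_m^n$. Define the positive random variables
$$
Z_\pm=\prod_{t\in T(w)}\Bigl(1\pm\lambda\bigl(1_{\{X_t=x\}}-q\bigr)\Bigr),
\qquad Z=Z_++Z_- .
$$
Regard each product as running over all $t\le n$, with the factor $1$ when $t\notin T(w)$.
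Whether $t\in T(w)$ is determined by $X_0^{t-1}$, and if it is so then
$P(X_t=x\,|\,X_0^{t-1})=q$, because $|w|\ge K$. Thus every factor has conditional mean one
given the past, and $EZ=2$. Outside $A$ all the indicators in the products vanish, so there
$$
Z=(1-\lambda q)^N+(1+\lambda q)^N\ge 2
$$
by the binomial theorem. It follows that
\begin{equation}\label{fair}
E(Z1_A)\le 2-2P(A^c)=2P(A).
\end{equation}

Next, $\log(1+y)\ge y-y^2$ for $|y|\le 1/2$, since the difference of the two sides vanishes
at $0$ and its derivative $y(1+2y)/(1+y)$ has the sign of $y$. Applied to each factor, this
gives
$$
\log Z_\pm\ge N\bigl(\pm\lambda\,(C(x|w)-q)-\lambda^2\bigr).
$$
If $wx$ is bad, then $A$ holds, $N>n^{1-\gamma}$, and for one of the two signs the right
side exceeds $\lambda^2N$. Hence $Z1_A>\exp(\lambda^2n^{1-\gamma})$. By Markov's inequality
and (\ref{fair}),
$$
P(wx\text{ is bad})\le 2\exp(-\lambda^2n^{1-\gamma})\,P(wx\text{ occurs in }X_m^n).
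$$

Sum this over all $w$ and $x$. The probabilities on the right add up to at most the expected
number of distinct nonempty words in $X_m^n$. This is at most $(n+1)(n+2)/2$, the number of
subintervals of $\{0,\dots,n\}$. Consequently
\begin{equation}\label{final}
P(\chi_n>K)\le (n+1)(n+2)\exp\bigl(-n^{1-\gamma-2\beta}/16\bigr).
\end{equation}
Since $1-\gamma-2\beta>0$, these bounds have a finite sum. By the Borel--Cantelli lemma,
almost surely $\chi_n\le K$ for all large $n$. Together with $\liminf\chi_n\ge K$, this
proves the Theorem.

\bigskip
\noindent
{\bf Remark.}
Neither condition (a) nor the value of $m$ was used in deriving (\ref{final}). The same proof
therefore gives the Theorem, with the bound (\ref{final}), for the plainer estimator obtained
by taking $m=0$ and deleting (a). That is the estimator of \cite{MW08}, except that there is
no need to subtract one from the counts.

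\end{document}
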